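\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.7cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist{nosep,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
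\newcommand{\dd}{\mathrm{d}}

\title[Sharp distortion conditions in Lewy's theorem]
{Sharp distortion conditions in Lewy's theorem for harmonic mappings in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Lewy's theorem, an injective harmonic mapping in the plane has nonzero
Jacobian. This fails in \(\R^3\), and Kalaj and Zhu recently recovered it for
mappings of bounded distortion. We determine how much distortion a zero of the
Jacobian requires. If \(f\) is harmonic and injective near \(a\in\R^3\), and
\(H_f(a,r)\) is its linear dilatation on the sphere of radius \(r\) about
\(a\), then
\[
        J_f(a)\ne0
        \quad\Longleftrightarrow\quad
        \liminf_{r\to0}r^2H_f(a,r)=0 .
\]
Without assuming injectivity, we show that a harmonic mapping is a local
diffeomorphism if its outer distortion is locally in \(L^{3/2}\), or if its
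inner or linear distortion is locally in \(L^2\). A harmonic homeomorphism with
inverse in \(W^{1,4}_{\mathrm{loc}}\) is a diffeomorphism. All these exponents
are optimal.

The blow-ups in this setting need be neither injective nor open. We treat them
by a signature inequality for pairs of orthogonal polynomials and an analysis of
common factors. The same argument shows that the top-degree part of an injective
harmonic polynomial mapping of degree at least three takes values in a line. We
also prove that nonconstant harmonic mappings of bounded distortion from a
domain in \(\R^3\) into \(\R^4\) are immersions. For mappings into \(\R^5\) this
is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lewy's theorem in space and the role of distortion}

In 1936 Lewy \cite{Lewy1936} proved that a harmonic homeomorphism between planar
domains is a diffeomorphism. Wood \cite{Wood1991} found a harmonic polynomial
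homeomorphism of \(\R^3\) whose Jacobian vanishes on a plane, so a spatial
version needs a further hypothesis. One line of work imposes additional
equations. It includes the theorems of Lewy \cite{Lewy1968} and Gleason and Wolff
\cite{GleasonWolff} on harmonic gradients, their recent nonlinear extensions
\cite{LiLiuMa,LiuShi}, and the Lewy theorem for pluriharmonic mappings
\cite{KalajZhong,ZhongWang}.

A second line of work restricts the distortion. Bo\v zin and Mateljevi\'c
\cite{BozinMateljevic} treated harmonic quasiconformal mappings whose dilatation
lies below an explicit bound. Kalaj and Zhu \cite{KalajZhu} removed the bound in
dimension three: a nonconstant harmonic quasiregular mapping in \(\R^3\) has
nowhere vanishing Jacobian. Their theorem is the starting point of this paper.
It says that the distortion is unbounded near every zero of the Jacobian. We
find the exact rate at which it must blow up, both at a single point and in the
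integral sense.

Throughout, a mapping is called harmonic if its coordinate functions are
harmonic. For \(f\) continuous and injective near \(a\), put
\[
        H_f(a,r)=
        \frac{\max_{|x-a|=r}|f(x)-f(a)|}{\min_{|x-a|=r}|f(x)-f(a)|}.
\]
Quasiconformality means that \(\limsup_{r\to0}H_f(a,r)\) is bounded uniformly in
\(a\). The following criterion involves only one point and one sequence of
radii, and it allows the dilatation to tend to infinity.

\begin{theorem}
\label{thm-pointwise}
Let \(f\) be an injective harmonic mapping from a neighborhood of \(a\in\R^3\)
into \(\R^3\). Then \(J_f(a)\ne0\) if and only if
\[
        \liminf_{r\to0}r^2H_f(a,r)=0 .
\]
\end{theorem}

For the analytic version, let \(s_1\ge s_2\ge s_3\) be the singular values of
\(Df\). If \(f\) is harmonic on a domain and \(J_f\not\equiv0\), then
\(J_f\ne0\) almost everywhere. The outer, inner, and linear distortion functions
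\[
        K_O=\frac{s_1^3}{|J_f|},
        \qquad
        K_I=\frac{|J_f|}{s_3^3},
        \qquad
        K_L=\frac{s_1}{s_3}
\]
are then defined almost everywhere, and \(K_L\le\min\{K_O,K_I\}\).

\begin{theorem}
\label{thm-integrable}
Let \(\Omega\subset\R^3\) be a domain and let \(f:\Omega\to\R^3\) be harmonic,
with \(J_f\not\equiv0\). Suppose that one of the conditions
\[
        K_O\in L^{3/2}_{\mathrm{loc}}(\Omega),
        \qquad
        K_I\in L^{2}_{\mathrm{loc}}(\Omega),
        \qquad
        K_L\in L^{2}_{\mathrm{loc}}(\Omega)
\]
holds. Then \(J_f\) has no zeros. In particular, a harmonic homeomorphism between
domains in \(\R^3\) whose inverse belongs to \(W^{1,4}_{\mathrm{loc}}\) is a
real-analytic diffeomorphism.
\end{theorem}

The first assertion assumes neither injectivity nor a sign of the Jacobian. The
case \(K_O\in L^\infty\) gives the theorem of Kalaj and Zhu, and our proof is
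independent of theirs. For comparison, the theorem of Villamor and Manfredi
\cite{VillamorManfredi} on general mappings of finite distortion in \(\R^3\)
assumes \(K_O\in L^p_{\mathrm{loc}}\) with \(p>2\), and its conclusion is
discreteness and openness.

\subsection{The homogeneous obstruction}

Let \(f\) be harmonic and injective near \(a\). After an orthogonal change of
coordinates in the target, the components of \(f(a+x)-f(a)\) begin with linearly
independent homogeneous harmonic polynomials \(p_1,p_2,p_3\), of degrees
\[
        1\le m_1\le m_2\le m_3 .
\]
We call these degrees the \emph{orders} of \(f\) at \(a\), and
\(P=(p_1,p_2,p_3)\) the \emph{leading part}. Both theorems above come from the
next result, which has no distortion hypothesis.

\begin{theorem}
\label{thm-orders}
Let \(f\) be harmonic and injective near \(a\in\R^3\). Suppose that two of its
orders at \(a\) are equal and greater than one. Then the orders are \((1,2,2)\),
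and in suitable orthonormal coordinates
\[
        \spanop\{p_1\}=\spanop\{x_3\},
        \qquad
        \spanop\{p_2,p_3\}=\spanop\{x_1x_3,\,x_2x_3\}.
\]
In particular, if \(Df(a)=0\), then \(m_1<m_2<m_3\).
\end{theorem}

Kalaj and Zhu proved that a homogeneous harmonic polynomial mapping of \(\R^3\)
of degree greater than one is not injective \cite[Theorem 1.3]{KalajZhu}. This
does not imply Theorem~\ref{thm-orders}, even when all three orders coincide,
because injectivity can be lost in the blow-up. The leading part may collapse
whole cones to a point, and its Jacobian may vanish identically. Their trace
identity is applied at a positive minimum of \(J_P\) on the sphere, and in our
setting the minimum need not be positive.

\subsection{The route of the proof}

We use two traces of injectivity that survive the blow-up. First, \(P\) has no
transverse double points. Second, the preimage under \(f\) of a line through
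\(f(a)\) crosses a small sphere exactly twice. Hence the isolated common zeros on
\(S^2\) of any two components of \(P\) have total absolute index at most two.

On the other hand, two coprime orthogonal polynomials of degree \(m\) on the
sphere have total absolute index at least \(2m\)
(Proposition~\ref{prop-signature}). It is classical that the common zeros of two
orthogonal polynomials in two variables carry a cubature formula; see Stroud
\cite{Stroud}. We combine this idea with the signature formula of Eisenbud,
Levine, and Khimshiashvili \cite{EisenbudLevine,Khimshiashvili}. For spherical
harmonics, the lower bound \(2m\) for the number of common zeros was conjectured
by Gichev \cite{Gichev}. Here such a bound is only a tool, and we prove it in the
weighted form that we need.

It follows that two components of equal degree \(m\ge2\) have a common factor
\(c\). Most of the work concerns this case. The sign of the Jacobian forces \(c\)
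to divide the third component. The absence of transverse double points then
forces \(c\) to be a constant multiple of that component. A local computation and
the signature inequality with weight \(c^2\) finally show that \(c\) is linear.

\subsection{A companion theorem in codimension one}

For bounded distortion, the conclusion persists when the target has one more
dimension.

\begin{theorem}
\label{thm-hypersurface}
Let \(\Omega\subset\R^3\) be a domain and let \(f:\Omega\to\R^4\) be a
nonconstant harmonic mapping such that \(s_1\le Ks_3\) in \(\Omega\) for some
constant \(K\). Then \(f\) is an immersion.
\end{theorem}

The proof adapts the Hopf differential argument by which Almgren \cite{Almgren}
showed that minimal two-spheres in \(S^3\) are equators.

\subsection{Sharpness}

\begin{theorem}
\label{thm-sharp}
The preceding results are optimal in the following sense.
\begin{enumerate}[label=\textup{(\roman*)}]
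\item There is a harmonic homeomorphism defined near \(0\in\R^3\), with orders
\((1,2,2)\) at \(0\), such that \(H_f(0,r)=O(r^{-2})\), \(K_I,K_L\in L^p\) for all
\(p<2\), and \(f^{-1}\in W^{1,q}\) for all \(q<4\).
\item There is a harmonic homeomorphism defined near \(0\in\R^3\) such that
\(J_f(0)=0\) and \(K_O\in L^p\) for all \(p<3/2\).
\item There is a nonconstant harmonic mapping \(f:\R^3\to\R^5\) with
\(s_1\le Ks_3\) and \(Df(0)=0\).
\end{enumerate}
\end{theorem}

\subsection{A global consequence and the limits of the method}

The obstruction also applies at infinity.

\begin{corollary}
\label{cor-polynomial}
Let \(f:\R^3\to\R^3\) be an injective harmonic polynomial mapping of degree
\(m\ge3\). Then its homogeneous part of degree \(m\) takes values in a line.
\end{corollary}

The shears \(x\mapsto(x_1,x_2,x_3+\Rea(x_1+ix_2)^m)\) show that every degree
occurs. Two questions are not settled here. We do not decide whether \(Df(a)=0\)
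can occur with three distinct orders, and we do not treat the problem in
dimensions \(n\ge4\) posed in \cite{KalajZhu}.

Section~\ref{sec-blowups} constructs the leading part and records its topological
properties. Section~\ref{sec-signature} contains the signature inequality, and
Section~\ref{sec-obstruction} the homogeneous obstruction.
Theorems~\ref{thm-pointwise} and \ref{thm-integrable} are proved in
Section~\ref{sec-lewy}, and Theorem~\ref{thm-hypersurface} in
Section~\ref{sec-hypersurfaces}. The examples are in Section~\ref{sec-sharp}.

\section{Blow-ups and topological reductions}
\label{sec-blowups}

A \emph{form} is a real homogeneous polynomial on \(\R^3\). We often write
\(z=x_1+ix_2\) and \(t=x_3\). If \(\xi\in S^2\) is an isolated common zero of two
functions \(p,q\) on \(S^2\), then \(\ind_\xi(p,q)\) is the winding number of
\(p+iq\) along a small circle about \(\xi\). The symbols \(\lesssim\),
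\(\gtrsim\), and \(\asymp\) denote inequalities up to positive constant factors.

\subsection{Leading parts}

Let \(f\) be harmonic and injective near \(0\), with \(f(0)=0\). By invariance of
domain, \(f\) is open, so its components are linearly independent. The subspaces
\[
        E_j=\{e\in\R^3:e\cdot f(x)=O(|x|^j)\text{ as }x\to0\}
\]
decrease from \(E_1=\R^3\), and by analyticity they are eventually zero. Choose an
orthonormal basis of the target which contains a basis of each \(E_j\). In this
basis, suitably ordered, \(f=(u_1,u_2,u_3)\) with
\begin{equation}\label{expansion}
        u_i=p_i+O(|x|^{m_i+1}),
        \qquad m_1\le m_2\le m_3,
\end{equation}
where \(p_i\) is a harmonic form of degree \(m_i\). The choice of basis makes
\(p_1,p_2,p_3\) linearly independent. The injective mappings
\begin{equation}\label{rescaling}
        f_r(x)=\bigl(r^{-m_1}u_1(rx),\,r^{-m_2}u_2(rx),\,r^{-m_3}u_3(rx)\bigr)
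\end{equation}
converge to \(P=(p_1,p_2,p_3)\) in \(C^1_{\mathrm{loc}}(\R^3)\) as \(r\to0\).

If \(f\) is an injective harmonic polynomial mapping with \(f(0)=0\), we can use
the subspaces \(\{e:\deg(e\cdot f)\le j\}\) instead. Then \(p_i\) is the
top-degree part of \(u_i\), and \eqref{rescaling} converges to \(P\) as
\(r\to\infty\). We call this \(P\) the \emph{leading part at infinity}.

\begin{definition}
A triple \(P=(p_1,p_2,p_3)\) of linearly independent harmonic forms of positive
degrees is \emph{admissible} if it has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item It is a \(C^1_{\mathrm{loc}}\) limit of injective \(C^1\) mappings defined on
balls which exhaust \(\R^3\).
\item For \(i\ne j\) one has \(\sum_\xi|\ind_\xi(p_i,p_j)|\le2\), where the sum is
over the isolated common zeros of \(p_i\) and \(p_j\) on \(S^2\).
\end{enumerate}
\end{definition}

Admissibility does not depend on the order of the components.

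\begin{lemma}
\label{lem-admissible}
The leading part of an injective harmonic mapping at a point is admissible. So is
the leading part at infinity of an injective harmonic polynomial mapping.
\end{lemma}

\begin{proof}
Only (A2) needs proof. Put \(g=(u_i,u_j)\) and \(\Gamma=g^{-1}(0)\). This is the
preimage of a coordinate axis under a homeomorphism onto an open set, so it is a
topological one-manifold.

In the local case, \(\Gamma\) is a real-analytic set of dimension one. Near \(0\)
it is therefore a finite union of half-branches which are smooth away from \(0\),
each crossing every small sphere \(S_r=\{|x|=r\}\) once and transversally. As
\(\Gamma\) is a one-manifold, there are exactly two half-branches. In the
polynomial case, \(f\) is onto, because injective polynomial self-mappings of
\(\R^n\) are surjective \cite{BBR}. Thus \(\Gamma\) is a real algebraic curve
homeomorphic to a line. It has two half-branches at infinity, and each crosses
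every large sphere once and transversally.

Let \(b\) be one of the two points of \(\Gamma\cap S_r\), and let \(U\) be a small
cylindrical neighborhood of \(b\) with axis \(\Gamma\cap U\). A small circle about
\(b\) in \(S_r\) generates \(\pi_1(U\setminus\Gamma)\cong\mathbb Z\). The
homomorphism
\[
        g_*:\pi_1(U\setminus\Gamma)\to\pi_1(\R^2\setminus\{0\})
\]
is onto, since the open set \(f(U)\) contains a small circle around the coordinate
axis. Hence \(g|_{S_r}\) has index \(\pm1\) at \(b\).

So the corresponding two components of \(f_r\) have exactly two common zeros on
\(S^2\), each of index \(\pm1\). Surround the isolated common zeros of
\(p_i,p_j\) by small disjoint disks. By uniform convergence, the winding numbers
on their boundaries eventually agree with those for \(f_r\). This gives (A2).
\end{proof}

\begin{lemma}
\label{lem-double}
Let \(P\) satisfy \textup{(A1)}. Then \(J_P\) does not change sign. Moreover, if
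\(x\ne x'\) and \(P(x)=P(x')\), then
\begin{equation}\label{no-transverse}
        \ran DP(x)+\ran DP(x')\ne\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
An injective continuous mapping of a ball has constant local degree. If it is
\(C^1\), its Jacobian therefore does not change sign, and this passes to the
limit. If \eqref{no-transverse} failed, then \((y,y')\mapsto P(y)-P(y')\) would be
a submersion at its zero \((x,x')\). Every \(C^1\)-close mapping would have a zero
near \((x,x')\), contrary to the injectivity of the approximating mappings.
\end{proof}

\subsection{Factors of harmonic forms}

For a form \(d\), put \(Z_d=\{\xi\in S^2:d(\xi)=0\}\). Irreducibility is understood
over \(\R\). A statement holds at a \emph{generic} point of \(Z_d\) if it holds
outside a finite subset. Part (i) of the next lemma goes back to Brelot and
Choquet \cite{BrelotChoquet}.

\begin{lemma}
\label{lem-factors}
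Let \(d\) be an irreducible factor of a nonzero harmonic form \(u\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The form \(d\) changes sign, and \(d^2\) does not divide \(u\).
\item The set \(Z_d\) is infinite. A form which vanishes at infinitely many points
of \(Z_d\) is divisible by \(d\). At a generic point of \(Z_d\), the gradients
\(\nabla d\) and \(\nabla u\) are nonzero, and \(Z_d\) is a smooth arc nearby.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \(u=bg\), where \(b\) is a nonconstant nonnegative form. A harmonic
form is orthogonal on \(S^2\) to all forms of lower degree. Hence
\(0=\int_{S^2}ug=\int_{S^2}bg^2>0\), which is absurd. Taking \(b=\pm d\) and
\(b=d^2\) proves (i).

Since \(d\) changes sign, \(Z_d\) disconnects the sphere and is infinite. By
B\'ezout's theorem, a form not divisible by \(d\) has only finitely many zeros on
\(Z_d\). Apply this to a nonzero partial derivative of \(d\) and to \(u/d\).
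\end{proof}

\section{The signature inequality}
\label{sec-signature}

We use the following theorem of Eisenbud and Levine \cite{EisenbudLevine} and
Khimshiashvili \cite{Khimshiashvili}. Let \(g:(\R^2,0)\to(\R^2,0)\) be a polynomial
germ whose local algebra \(\mathcal A\) is finite-dimensional. Then the class of
the Jacobian \(J_g\) in \(\mathcal A\) is nonzero. For every linear functional
\(\varphi\) on \(\mathcal A\) with \(\varphi(J_g)>0\), the quadratic form
\(\varphi(v^2)\) is nondegenerate, and its signature is the local degree of \(g\).

\begin{proposition}
\label{prop-signature}
Let \(w\) be an integrable function on \(S^2\) which is positive almost
everywhere. Let \(p,q\) be coprime forms of degree \(m\ge1\) such that
\[
        \int_{S^2}pg\,w=\int_{S^2}qg\,w=0
\]
for every form \(g\) of degree \(m-2\). Then
\[
        \sum_{\xi\in Z_p\cap Z_q}|\ind_\xi(p,q)|\ge2m .
\]
\end{proposition}

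\begin{proof}
The forms \(p,q\) have finitely many common zeros in \(\C P^2\). After a rotation,
none lies on the line \(x_3=0\). By B\'ezout's theorem, the algebra
\[
        \mathcal A=\R[x_1,x_2]\big/\bigl(p(x_1,x_2,1),\,q(x_1,x_2,1)\bigr)
\]
has dimension \(m^2\).

Let \(R=\bigoplus_jR_j\) be the graded ring \(\R[x_1,x_2,x_3]/(p,q)\). The forms
\(p,q,x_3\) have no common projective zero, so they are a regular sequence.
Therefore multiplication by \(x_3\) is injective on \(R\), and \(R/x_3R\) has
Hilbert series \((1+T+\dots+T^{m-1})^2\). It follows that \(x_3:R_j\to R_{j+1}\) is
bijective for \(j\ge2m-2\). The direct limit of these maps is \(\mathcal A\).
Thus setting \(x_3=1\) defines injective maps \(\delta:R_j\to\mathcal A\), and
\(\delta:R_{2m-2}\to\mathcal A\) is bijective.

By hypothesis, integration against \(w\) annihilates the part of degree \(2m-2\) of
the ideal \((p,q)\). Hence
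\[
        \varphi(\delta g)=\int_{S^2}g\,w,
        \qquad \deg g=2m-2,
\]
defines a linear functional on \(\mathcal A\). If \(g\ne0\) has degree \(m-1\), then
\(\varphi((\delta g)^2)=\int g^2w>0\). The quadratic form \(\varphi(v^2)\) is
therefore positive definite on \(\delta R_{m-1}\), which has dimension
\(m(m+1)/2\).

Write \(\mathcal A=\prod_\nu\mathcal A_\nu\) as a product of local algebras. The
factors are mutually orthogonal for the quadratic form. Those with residue field
\(\R\) are the local algebras of \((p,q)\) at the real projective zeros
\(\pm\xi_\nu\). Perturb \(\varphi\) so that it is nonzero on the Jacobian class in
each of these factors. If the perturbation is small, the form remains positive
definite on \(\delta R_{m-1}\). By the theorem quoted above, applied to
\(\pm\varphi\), the number of positive squares on such a factor is at most
\[
        \tfrac12\bigl(\dim\mathcal A_\nu+|\ind_{\xi_\nu}(p,q)|\bigr).
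\]
A factor with residue field \(\C\) contains an element \(\iota\) with
\(\iota^2=-1\), by Hensel's lemma. Multiplication by \(\iota\) reverses the sign of
the form, so the number of positive squares there is at most
\(\frac12\dim\mathcal A_\nu\). Adding these bounds gives
\[
        \frac{m(m+1)}2\le\frac{m^2}2+\frac12\sum_\nu|\ind_{\xi_\nu}(p,q)| .
\]
Each real projective zero gives two antipodal zeros on \(S^2\) with the same
absolute index, and the result follows.
\end{proof}

\section{The homogeneous obstruction for a repeated degree}
\label{sec-obstruction}

\begin{proposition}
\label{prop-obstruction}
Let \(P=(p,q,h)\) be admissible, with \(\deg p=\deg q=m\ge2\) and \(\deg h=k\).
Then \(m=2\) and \(k=1\). In suitable orthonormal coordinates, \(h\) is a constant
multiple of \(x_3\) and \(\spanop\{p,q\}=\spanop\{x_1x_3,x_2x_3\}\).
\end{proposition}

\begin{proof}
Let \(c\) be a greatest common divisor of \(p\) and \(q\), and write
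\[
        p=c\tilde p,\qquad q=c\tilde q,\qquad n=m-\deg c .
\]
Since \(p,q\) are linearly independent, \(n\ge1\).

\smallskip
\emph{Step 1: the form \(c\) is nonconstant.}
If \(\deg g=n-2\), then \(\int\tilde pg\,c^2=\int p\,(cg)=0\), since \(cg\) has
degree \(m-2\). The same holds for \(\tilde q\). By
Proposition~\ref{prop-signature} with \(w=c^2\), the total absolute index of
\((\tilde p,\tilde q)\) is at least \(2n\). A common zero of \(\tilde p,\tilde q\)
outside \(Z_c\) is an isolated common zero of \(p,q\) with the same index. By (A2),
such zeros contribute at most two. Therefore
\begin{equation}\label{zero-on-wall}
\begin{gathered}
        \text{if }n\ge2,\text{ there is }\xi_0\in S^2\text{ such that}\\
        c(\xi_0)=\tilde p(\xi_0)=\tilde q(\xi_0)=0
        \quad\text{and}\quad
        \ind_{\xi_0}(\tilde p,\tilde q)\ne0 .
\end{gathered}
\end{equation}
A constant \(c\) would give \(n=m\ge2\) and contradict \eqref{zero-on-wall}.

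\smallskip
\emph{Step 2: \(c\) divides \(h\).}
Let \(d\) be an irreducible factor of \(c\), and put
\(\partial_\tau=(x\times\nabla d)\cdot\nabla\), a derivative tangent to \(Z_d\). The
form \(\tilde p\,\partial_\tau\tilde q-\tilde q\,\partial_\tau\tilde p\) is not
divisible by \(d\). Otherwise a nontrivial linear combination of \(\tilde p\) and
\(\tilde q\) would vanish on an arc of \(Z_d\). The same combination of \(p\) and
\(q\) would then be a nonzero harmonic form divisible by \(d^2\), contrary to
Lemma~\ref{lem-factors}. That lemma also shows that \(d\) divides neither
\(\tilde p\) nor \(c/d\). Consequently,
\[
        \rho=|x|,\qquad \sigma=c(x/|x|),\qquad \eta=\tilde q/\tilde p
\]
are local coordinates in \(\R^3\) near a generic point \(\xi\in Z_d\). At \(\xi\) we
have
\begin{equation}\label{derivatives-wall}
        p=0,\qquad p_\rho=0,\qquad p_\sigma=\tilde p(\xi)\ne0,
        \qquad h_\rho=kh(\xi).
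\end{equation}

Since \(q=\eta p\), we have
\(\dd p\wedge\dd q\wedge\dd h=p\,\dd p\wedge\dd\eta\wedge\dd h\). Thus, up to a
nonvanishing continuous factor, \(J_P\) equals
\(p\,(p_\sigma h_\rho-p_\rho h_\sigma)\) near \(\xi\). The function \(p\) changes sign
at \(\xi\), and \(J_P\) does not. By \eqref{derivatives-wall}, \(h(\xi)=0\). Hence
\(d\) divides \(h\). As \(c\) has no repeated factors, \(h=c\tilde h\) for a form
\(\tilde h\). By Lemma~\ref{lem-factors}, \(\tilde h\) is coprime to \(c\).

\smallskip
\emph{Step 3: \(k\) is odd and \(m\) is even.}
Keep \(d\) and the coordinates of Step 2, choosing \(\xi\) with
\(\tilde h(\xi)\ne0\). Put
\[
        \zeta=\tilde h/\tilde p=\rho^{k-m}G(\sigma,\eta),
\]
so that \(G\ne0\) near \(\xi\). Then
\begin{equation}\label{projective-form}
        P=p\,(1,\eta,\zeta),
        \qquad
        \dd p\wedge\dd q\wedge\dd h=p^2\,\dd p\wedge\dd\eta\wedge\dd\zeta .
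\end{equation}
We claim that, for generic \(\xi\), a narrow cone about the ray through \(\xi\)
contains points \(x,x'\) with
\begin{equation}\label{opposite}
        P(x')=-P(x),\qquad J_P(x)\ne0 .
\end{equation}

Suppose first that \(k\ne m\). By \eqref{derivatives-wall},
\(p_\sigma\zeta_\rho-p_\rho\zeta_\sigma=(k-m)\tilde pG\ne0\) at \(\xi\). Hence
\((p,\eta,\zeta)\) is a coordinate system there. Two points with the same
\((\eta,\zeta)\) and opposite nonzero values of \(p\) satisfy \eqref{opposite}.

Suppose next that \(k=m\). By \eqref{projective-form}, \(J_P\) equals
\(p^3G_\sigma\) up to a nonvanishing factor. If \(J_P\equiv0\), then locally
\(h=pG(\eta)\). Using \(\Delta p=\Delta(p\eta)=0\), we get
\[
        0=\Delta h=p\,G''(\eta)\,|\nabla\eta|^2 .
\]
Then \(G\) is affine and \(h\in\spanop\{p,q\}\), which is excluded. So
\(J_P\not\equiv0\). Write \(J_P=d^lJ^*\) with \(J^*\) not divisible by \(d\), and
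choose \(\xi\) with \(J^*(\xi)\ne0\). Near \(\xi\), the Jacobian is then nonzero for
\(\sigma\ne0\). Since it has one sign, \(G_\sigma\) has opposite strict signs on the
two sides of \(\sigma=0\). For fixed \(\eta\), the function \(G\) therefore takes
equal values at some \(\sigma'<0<\sigma\). At the corresponding points \(x',x\), the
values of \(p\) have opposite signs. Multiplying \(x'\) by a suitable positive number
gives \eqref{opposite}. The claim is proved.

If \(k\) and \(m\) were both odd, then \(P(-x')=P(x)\) with \(-x'\ne x\). If both were
even, then \(P(-x)=P(x)\). Since \(J_P(x)\ne0\), either case contradicts
\eqref{no-transverse}. Finally, \(J_P\) is a nonzero form of one sign, so its degree
\(2m+k-3\) is even. Thus \(k\) is odd and \(m\) is even.

\smallskip
\emph{Step 4: \(\tilde h\) is constant.}
By Step 3, \(P(-x)=\mathcal RP(x)\), where
\(\mathcal R(y_1,y_2,y_3)=(y_1,y_2,-y_3)\). Suppose that \(\tilde h\) has an
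irreducible factor \(b\), and let \(\xi\) be a generic point of \(Z_b\). Then
\(P(-\xi)=P(\xi)\), and by \eqref{no-transverse},
\[
        V=\ran DP(\xi)+\mathcal R\ran DP(\xi)\ne\R^3 .
\]
Since \(\nabla h(\xi)\ne0\), the \(\mathcal R\)-invariant space \(V\) contains the
third coordinate axis. Hence \(\nabla p(\xi)\) and \(\nabla q(\xi)\) are linearly
dependent.

As \(b\) does not divide \(c\), we may assume that it does not divide \(p\). On a
suitable arc of \(Z_b\) we then have \(p\ne0\) and \(\nabla q=\lambda\nabla p\).
Euler's identity gives \(\lambda=q/p\). Thus \(\nabla(q/p)=0\) along the arc, and
\(\lambda\) is constant on it. The nonzero harmonic form \(q-\lambda p\) vanishes on
the arc together with its gradient, so it is divisible by \(b^2\). This contradicts
Lemma~\ref{lem-factors}. We may therefore normalize \(c\) so that \(h=c\). In
particular, \(c\) is harmonic of degree \(k\).

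\smallskip
\emph{Step 5: \(n=1\).}
Suppose that \(n\ge2\), and rotate the point \(\xi_0\) of \eqref{zero-on-wall} to
\((0,0,1)\). We work in the plane \(x_3=1\), with coordinate \(z=re^{i\theta}\). If
\(u=\sum_ju_j(z)x_3^{N-j}\) is a harmonic form, with \(u_j\) homogeneous of degree
\(j\), then the first nonzero \(u_j\) is harmonic in \(z\). Put
\(Y_j=\Ima z^j=r^j\sin j\theta\). After a rotation in \(z\), the lowest-order term of
\(c\) is a constant multiple of \(Y_\alpha\), for some \(\alpha\ge1\).

The lowest-order term of any nonzero element of \(\spanop\{p,q\}\) is harmonic,
divisible by \(Y_\alpha\), and of degree greater than \(\alpha\). It is therefore a
constant multiple of some \(Y_j\), where \(\alpha\) divides \(j\). Rescale \(c\) and
change the basis of \(\spanop\{p,q\}\). This multiplies \(J_P\) by a nonzero
constant and preserves \(|\ind_{\xi_0}(\tilde p,\tilde q)|\). We can thus arrange
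that
\[
        c=Y_\alpha+O(r^{\alpha+1}),\qquad
        p=Y_\beta+O(r^{\beta+1}),\qquad
        q=Y_\gamma+O(r^{\gamma+1}),
\]
where \(\alpha<\beta<\gamma\), and \(\beta,\gamma\) are multiples of \(\alpha\).

Write \(\{u,v\}=u_{x_1}v_{x_2}-u_{x_2}v_{x_1}\). By Euler's identity, on \(x_3=1\),
\[
        J_P=k\,c\,\{p,q\}+m\,p\,\{q,c\}+m\,q\,\{c,p\}.
\]
Since \(\{Y_j,Y_l\}=jl\,r^{j+l-2}\sin(j-l)\theta\), we obtain
\[
        J_P=-\tfrac12r^{\alpha+\beta+\gamma-2}\bigl(T(\theta)+O(r)\bigr),
\]
where
\[
\begin{aligned}
        T(\theta)={}&\gamma(k\beta-m\alpha)\cos(\gamma-\beta-\alpha)\theta
        +\beta(m\alpha-k\gamma)\cos(\gamma-\beta+\alpha)\theta\\
        &+m\alpha(\gamma-\beta)\cos(\gamma+\beta-\alpha)\theta .
\end{aligned}
\]
The three frequencies are nonnegative and strictly increasing, and the last
coefficient is nonzero. Hence \(T\not\equiv0\). As \(T\) does not change sign, its
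mean is nonzero. This forces \(\gamma=\alpha+\beta\).

Now \((r^{\alpha-\beta}\tilde p,\,r^{\alpha-\gamma}\tilde q)\) converges uniformly in
\(\theta\), as \(r\to0\), to the loop
\[
        \theta\longmapsto
        \left(\frac{\sin\beta\theta}{\sin\alpha\theta},\,
              \frac{\sin(\alpha+\beta)\theta}{\sin\alpha\theta}\right).
\]
Both numerators vanish only where \(\sin\alpha\theta=0\), and there the first
quotient equals \(\pm\beta/\alpha\). So the loop avoids the origin. It is an even
function of \(\theta\), and hence has winding number zero. Thus
\(\ind_{\xi_0}(\tilde p,\tilde q)=0\), contrary to \eqref{zero-on-wall}.

\smallskip
\emph{Step 6: conclusion.}
The forms \(\tilde p,\tilde q\) are linear and independent. Choose orthonormal
coordinates in which they span the same space as \(x_1,x_2\). For \(j=1,2\) we have
\(0=\Delta(cx_j)=2\partial_jc\). Hence \(c\) is a constant multiple of \(x_3^k\).
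Since \(c\) is harmonic, \(k=1\), and so \(m=2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-orders} and Corollary~\ref{cor-polynomial}]
The theorem follows from Lemma~\ref{lem-admissible} and
Proposition~\ref{prop-obstruction}. For the corollary, assume \(f(0)=0\). If the
values of the top-degree part were not contained in a line, then at least two
components of the leading part at infinity would have degree \(m\ge3\). The same
two results exclude this.
\end{proof}

\section{The Jacobian nonvanishing theorems}
\label{sec-lewy}

\subsection{The pointwise criterion}

\begin{lemma}
\label{lem-trichotomy}
Let \(f\) be harmonic and injective near \(0\), with \(f(0)=0\) and \(J_f(0)=0\).
In the notation \eqref{expansion}, and after a rotation of the domain, one of the
following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(m_3-m_1\ge2\);
\item the orders are \((1,1,2)\), \(\spanop\{p_1,p_2\}=\spanop\{x_1,x_2\}\), and
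\(p_3\) does not depend on \(t\);
\item the orders are \((1,2,2)\), \(p_1\) is a constant multiple of \(t\), and
\(\spanop\{p_2,p_3\}=\spanop\{x_1t,x_2t\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The orders are not \((1,1,1)\). If \(m_3-m_1\le1\), two orders coincide. When the
repeated order exceeds one, Theorem~\ref{thm-orders} gives (c). Otherwise the
orders are \((1,1,2)\). Rotate so that \(p_1,p_2\) do not depend on \(t\). Then
\(J_P\) is a nonzero constant times the linear form \(\partial_tp_3\). It does not
change sign, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pointwise}]
If \(J_f(a)\ne0\), then \(H_f(a,r)\) is bounded as \(r\to0\). Suppose that
\(J_f(a)=0\), and take \(a=f(a)=0\). We show that \(H_f(0,r)\gtrsim r^{-2}\).

By \eqref{expansion}, \(\max_{S_r}|f|\gtrsim r^{m_1}\). The set \(f(S_r)\) is the
boundary of a bounded neighborhood of \(0\), so it meets the third coordinate axis.
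Choose \(x=(z,t)\in S_r\) with \(u_1(x)=u_2(x)=0\). Then
\(\min_{S_r}|f|\le|u_3(x)|\), and it suffices to prove that
\(u_3(x)=O(r^{m_1+2})\).

In case (a) of Lemma~\ref{lem-trichotomy} this is immediate. In case (b), the
equations \(u_1=u_2=0\) give \(z=O(r^2)\), so \(p_3(x)=O(r^4)\). In case (c), the
equation \(u_1=0\) gives \(t=O(r^2)\), so \(p_3(x)=O(r^3)\). In both cases
\(u_3(x)=O(r^3)\), as required.
\end{proof}

\subsection{Integrable distortion}

We need a standard covering argument.

\begin{lemma}
\label{lem-isolated}
If \(f\) is a real-analytic mapping into \(\R^3\) and \(a\in\R^3\) is an isolated
zero of \(J_f\), then \(f\) is injective near \(a\).
\end{lemma}

\begin{proof}
Take \(a=f(a)=0\). The analytic set \(f^{-1}(0)\) is discrete in a punctured
neighborhood of \(0\), so it has dimension zero there and \(0\) is an isolated point
of it. Choose a ball \(B\) about \(0\) such that \(f\) and \(J_f\) have no zeros in
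\(\overline B\setminus\{0\}\). Let \(V\) be a ball about \(0\) disjoint from
\(f(\partial B)\), and let \(U\) be the component of \(B\cap f^{-1}(V)\) containing
\(0\). Then \(f:U\setminus\{0\}\to V\setminus\{0\}\) is a proper local
homeomorphism, and hence a covering. Its domain is connected and its target is
simply connected, so it is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integrable}]
Suppose that the proper analytic subset \(Z=\{J_f=0\}\) is nonempty. Since
\(K_I\ge K_L\), it is enough to prove that
\begin{equation}\label{nonintegrable}
        K_L\notin L^2_{\mathrm{loc}}(\Omega)
        \qquad\text{and}\qquad
        K_O\notin L^{3/2}_{\mathrm{loc}}(\Omega).
\end{equation}
The set \(Z\) is a locally finite union of analytic submanifolds. We distinguish
cases according to its dimension. Note that \(s_3\) is locally Lipschitz and
vanishes on \(Z\).

\smallskip
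\emph{Dimension two.}
Let \(\Sigma\subset Z\) be a connected analytic surface. By uniqueness in the Cauchy
problem for the Laplacian, \(Df\) does not vanish identically on \(\Sigma\). Near a
point of \(\Sigma\) where \(Df\ne0\), we have
\(K_O\ge K_L\gtrsim\dist(\cdot,\Sigma)^{-1}\). This gives \eqref{nonintegrable}.

\smallskip
\emph{Dimension one.}
Now \(\Omega\setminus Z\) is connected, so \(J_f\) does not change sign. Take an
analytic arc \(\gamma(\tau)\) in \(Z\), parametrized by arclength, with an analytic
orthonormal normal frame \(\nu_1,\nu_2\). Put
\[
        F(z,\tau)=f\bigl(\gamma(\tau)+x_1\nu_1(\tau)+x_2\nu_2(\tau)\bigr).
\]
For small \(z\), the singular values of \(DF\) and \(Df\) are comparable. It suffices
to show that, near some point of the arc,
\begin{equation}\label{curve-bounds}
        K_L\gtrsim|z|^{-1},\qquad K_O\gtrsim|z|^{-2}.
\end{equation}

If \(Df\ne0\) at some point of the arc, then \(s_1\asymp1\) and \(s_3\lesssim|z|\)
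nearby. Also \(|J_f|\lesssim|z|^2\), because \(J_f\) has one sign and vanishes on the
arc. This gives \eqref{curve-bounds}.

Otherwise \(f\) is constant on the arc, say zero, and
\(F=F_j(z,\tau)+O(|z|^{j+1})\), where \(F_j\not\equiv0\) is homogeneous of degree
\(j\ge2\) in \(z\). For fixed \(\tau\), the polynomial \(F_j(\cdot,\tau)\) is the
Taylor term of degree \(j\) of \(f\) at \(\gamma(\tau)\), written in an orthonormal
frame. It is therefore harmonic:
\[
        F_j=A(\tau)\Rea z^j+B(\tau)\Ima z^j,
        \qquad A(\tau),B(\tau)\in\R^3 .
\]
Near a point where \((A,B)\ne0\), we have \(s_1\asymp|z|^{j-1}\) and
\(s_3\lesssim|\partial_\tau F|\lesssim|z|^j\). Moreover,
\[
        J_F=j^2|z|^{2j-2}\det\bigl(A,\,B,\,A'\Rea z^j+B'\Ima z^j\bigr)
        +O(|z|^{3j-1}).
\]
The first term has mean zero on circles about \(z=0\). Since \(J_F\) has one sign,
this term vanishes identically. Hence \(|J_F|\lesssim|z|^{3j-1}\), and
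\eqref{curve-bounds} follows.

\smallskip
\emph{Dimension zero.}
Let \(0\in Z\) and \(f(0)=0\). By Lemma~\ref{lem-isolated}, \(f\) is injective near
\(0\), so Lemma~\ref{lem-trichotomy} applies.

In case (a), \(s_1\ge|\nabla u_1|\gtrsim|x|^{m_1-1}\) near the vertex of some open
cone, while \(s_3\le|\nabla u_3|\lesssim|x|^{m_3-1}\). In case (b),
\(s_1\asymp s_2\asymp1\) and \(J_f=J_P+O(|x|^2)=O(|x|^2)\). In both cases
\(K_O\ge K_L\gtrsim|x|^{-2}\) near the vertex of an open cone, which gives
\eqref{nonintegrable}.

In case (c), \(s_1\asymp1\). Consider the region \(|t|\le|z|^2\) near \(0\). There a
unit vector \(v\in\ker\dd u_1\) has \(t\)-component \(O(|z|)\). Since
\(p_2,p_3\in\spanop\{x_1t,x_2t\}\), it follows that
\(\dd u_2(v)\) and \(\dd u_3(v)\) are \(O(|z|^2)\). Thus \(Df\) has norm
\(O(|z|^2)\) on a plane, and \(s_3\le s_2\lesssim|z|^2\). Hence both \(K_L^2\) and
\(K_O\) are \(\gtrsim|z|^{-4}\) in this region. For every \(\varepsilon>0\),
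\[
        \int_{|t|\le|z|^2\le\varepsilon^2}|z|^{-4}\,\dd x
        =4\pi\int_0^\varepsilon\frac{\dd r}{r}=\infty .
\]
This completes the proof of \eqref{nonintegrable}.

\smallskip
Finally, let \(f\) be a harmonic homeomorphism with
\(f^{-1}\in W^{1,4}_{\mathrm{loc}}\). Then \(J_f\not\equiv0\) by Sard's theorem. For
compact \(E\subset\Omega\), a change of variables on \(E\setminus Z\) gives
\[
        \int_{f(E)}\|Df^{-1}\|^4
        \ge\int_E\frac{s_1s_2}{s_3^3}
        \ge\int_E\frac{K_L^2}{s_1}.
\]
Since \(s_1\) is bounded on \(E\), we get \(K_L\in L^2_{\mathrm{loc}}\), and the first
part applies.
\end{proof}

\section{Harmonic hypersurfaces of bounded distortion}
\label{sec-hypersurfaces}

\begin{proposition}
\label{prop-hopf}
Let \(P:\R^3\to\R^4\) be a homogeneous harmonic polynomial mapping such that
\(DP\) has rank three on \(S^2\). Then \(P\) takes values in a three-dimensional
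linear subspace.
\end{proposition}

\begin{proof}
Put \(F=P|_{S^2}\), and let \(\zeta\) be a local holomorphic coordinate on the
sphere. The components of \(F\) are spherical harmonics of the same degree, so
\(F_{\zeta\bar\zeta}=-\kappa F\) for a real function \(\kappa\). By Euler's identity,
\(F\) and its two first derivatives span \(\ran DP\). This oriented hyperplane has a
globally defined real-analytic unit normal \(N\). Extend the scalar product
complex-bilinearly and set
\[
        \Phi=F_{\zeta\zeta}\cdot N .
\]
Since \(F_\zeta\cdot N=0\), the expression \(\Phi\,\dd\zeta^2\) is a globally defined
real-analytic quadratic differential.

Write \(F_{\zeta\zeta}=a_0F+a_1F_\zeta+a_2F_{\bar\zeta}+\Phi N\). Differentiating the
orthogonality relations gives
\begin{equation}\label{normal-derivative}
        N_{\bar\zeta}\cdot F=N_{\bar\zeta}\cdot F_\zeta=N_{\bar\zeta}\cdot N=0,
        \qquad
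        N_{\bar\zeta}\cdot F_{\bar\zeta}=-\overline\Phi .
\end{equation}
Therefore
\[
        \Phi_{\bar\zeta}
        =-(\kappa F)_\zeta\cdot N+F_{\zeta\zeta}\cdot N_{\bar\zeta}
        =-a_2\overline\Phi .
\]
Suppose that \(\Phi\not\equiv0\). By this equation, the lowest-order Taylor term of
\(\Phi\) at any zero is holomorphic. All zeros are thus isolated and have positive
winding number. But the winding numbers of a quadratic differential on \(S^2\) add
up to \(-4\), the degree of the square of the canonical bundle. Hence
\(\Phi\equiv0\). By \eqref{normal-derivative}, the real vector \(N\) is constant, and
\(P\cdot N\equiv0\).
\end{proof}

\begin{remark}
The mapping \(F/|F|\) is a real-analytic saddle immersion of \(S^2\) into \(S^3\).
Proposition~\ref{prop-hopf} can therefore also be deduced from the theorem of
G\'alvez, Mira, and Tassi \cite{GalvezMiraTassi} that such spheres are equators.
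\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-hypersurface}]
If \(Df(a)\) has rank less than three, then \(Df(a)=0\). The first nonzero Taylor term
\(P\) of \(f(a+x)-f(a)\) is then harmonic of degree \(m\ge2\). Since
\(r^{1-m}Df(a+rx)\to DP(x)\) as \(r\to0\), it also satisfies \(s_1\le Ks_3\).

Suppose that \(DP(\xi)=0\) for some \(\xi\in S^2\). Then \(P(\xi)=0\). Let \(Q\) be the
first nonzero Taylor term of \(P(\xi+y)\), and let \(j\ge2\) be its degree. Comparing
the terms of degree \(j-1\) in Euler's identity
\[
        DP(\xi+y)(\xi+y)=mP(\xi+y)
\]
gives \(DQ(y)\xi=0\) for all \(y\). But \(Q\) also satisfies \(s_1\le Ks_3\), so
\(DQ\equiv0\), a contradiction.

Hence \(DP\) has rank three on \(S^2\). By Proposition~\ref{prop-hopf}, we may regard
\(P\) as a harmonic mapping \(\R^3\to\R^3\), with \(J_P\not\equiv0\) and \(K_L\le K\).
Theorem~\ref{thm-integrable} gives \(J_P(0)\ne0\), contrary to \(m\ge2\).
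\end{proof}

\section{Sharpness and remaining problems}
\label{sec-sharp}

\subsection{The extremal examples}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
(i) On the slab \(|t|<1/8\) define
\[
        f(z,t)=(z\phi,\,t),\qquad \phi=|z|^2-4t^2+it .
\]
This mapping is harmonic, because \(\Delta(z|z|^2)=8z\) and \(\Delta(zt^2)=2z\). Its
orders at \(0\) are \((1,2,2)\). Put \(\varrho=|z|^2\). Then
\[
        J_f=\partial_\varrho\bigl(\varrho|\phi|^2\bigr)
        =3\varrho^2-16\varrho t^2+16t^4+t^2
        \ge\varrho^2+\tfrac34t^2,
\]
where we used \(16\varrho t^2\le2\varrho^2+32t^4\). For fixed \(t\), the modulus
\(|z\phi|\) is therefore strictly increasing in \(\varrho\). So \(f(z,t)\) determines
\(t\), then \(\varrho\), and then \(z\). Thus \(f\) is injective.

Near the origin put \(\omega=|z|^2+|t|\). Then \(|\phi|\asymp\omega\), so
\(|x|^3\lesssim|f(x)|\lesssim|x|\) and \(H_f(0,r)=O(r^{-2})\). We also have
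\(s_1\asymp1\) and \(J_f\asymp\omega^2\), and \(Df\) has norm \(O(\omega)\) on the
horizontal plane. Hence \(s_2\asymp s_3\asymp\omega\), and
\[
        K_I\asymp K_L\asymp\omega^{-1},
        \qquad
        \|(Df)^{-1}\|^qJ_f\asymp\omega^{2-q}.
\]
The function \(\omega^{-p}\) is locally integrable exactly when \(p<2\). The inverse
mapping is continuous, and it is smooth away from one point. The assertions follow.

(ii) Consider the following modification of Wood's example:
\[
        f(x)=\bigl(\tfrac13x_1^3+x_1x_2^2-2x_1x_3^2+x_2x_3,\;
                   x_2-3x_1x_3,\;x_3\bigr).
\]
It is harmonic, and
\[
        J_f=(x_1^2+x_2^2-2x_3^2)+3x_3(2x_1x_2+x_3)=|x|^2+6x_1x_2x_3 .
\]
By Lemma~\ref{lem-isolated}, \(f\) is injective near \(0\). There
\(K_O\asymp|x|^{-2}\), which belongs to \(L^p\) for every \(p<3/2\).

(iii) Identify \(\R^5\) with the space of traceless symmetric \(3\times3\) matrices,
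and take the Veronese mapping \(f(x)=xx^T-\frac13|x|^2I\). It is harmonic, and
\(Df(0)=0\). For \(x,v\ne0\), the matrix \(xv^T+vx^T\) has rank one or two, so its
traceless part \(Df(x)v\) is nonzero. Thus \(Df\) has rank three on \(S^2\). By
compactness and homogeneity, \(s_1\le Ks_3\) on \(\R^3\) for some \(K\).
\end{proof}

\begin{remark}
The restriction \(m\ge3\) in Corollary~\ref{cor-polynomial} is needed. The mapping
\((z,t)\mapsto((t+i)z,t)\) is a harmonic diffeomorphism of \(\R^3\), and the values of
its quadratic part fill a plane.
\end{remark}

\subsection{What the method does not decide}

The examples in (i) and (ii) show that the differential of a harmonic homeomorphism
in \(\R^3\) can have rank one or two. By Theorem~\ref{thm-orders}, rank zero would
require three distinct orders. Proposition~\ref{prop-signature} needs two equal
degrees, and we do not know whether this last case occurs.

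The dimension count behind Proposition~\ref{prop-signature} is also special to three
variables. Three forms of degree \(m\) in four variables give an algebra of dimension
\(m^3\) and a positive subspace of dimension \(\binom{m+2}3\). Since
\(\binom{m+2}3\le(m^3+1)/2\) for all \(m\ge1\), this is compatible with a single
simple real zero. The count therefore gives no obstruction in \(\R^4\).

\end{document}
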